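\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathcal{K}}
\newcommand{\step}[2]{\medskip\noindent{\bf #1} {\it #2}\ }
\begin{document}
\title{On the matching of rotating bodies to vacuum; existence and
reconstruction of the exterior gravitational field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary and axially symmetric body provides overdetermined boundary data
for its vacuum exterior. We give necessary and sufficient conditions on these
data for an asymptotically flat exterior without ergoregions to exist. They hold
in the full non-linear theory, for any smooth surface of spherical topology and
with no smallness assumption. The first condition is that the holonomy of a
linear differential equation along a meridian be trivial. The second is that a
Fredholm equation built from the data have no homogeneous solutions. The second
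follows from the first along every continuous family of bodies which starts at a
solvable one, but an explicit example shows that it cannot be dropped in general.
The exterior is recovered by linear operations. The two matching parameters,
which the known uniqueness theorems hold fixed, are computed from the interior
metric.
\end{abstract}

\vspace{1cm}

A relativistic model of an isolated rotating body consists of an interior metric
and an asymptotically flat vacuum metric, joined without a surface layer. Mars
and Senovilla \cite{MS} analyzed the problem of finding the second when the first
is given. They showed that the junction prescribes both Dirichlet and Neumann
data for the elliptic Ernst equations, and that it involves two constants $a$ and
$b$ which relate the interior Killing vectors to the time translation at
infinity. For fixed $a$ and $b$, and non-zero mass, they proved that there is at
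most one exterior. Vera extended this to convective and to charged bodies
\cite{V1,V2}. The question of which interiors have an exterior was left open in
\cite{MS}.

Partial answers are known. Mars found necessary conditions on the data \cite{Ma}.
As reported in \cite{V1,MMV}, they are sufficient in the static case and were
conjectured to be sufficient in general. MacCallum, Mars and Vera \cite{MMV}
obtained necessary and sufficient conditions for perturbations of static bodies,
up to second order. We know of no such criterion for rotating bodies in the exact
theory. Existence theorems for the Dirichlet problem, such as \cite{SP}, do not
provide one, since they leave the normal derivative free.

A different line of work uses the integrability of the vacuum equations
\cite{BZ}. It is classical that solutions can be generated from their axis values
by a Riemann--Hilbert problem \cite{RH}; see \cite{CC} for a recent account.
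Neugebauer and Meinel \cite{NM} integrated the associated linear system along the
boundary in order to treat discs and black holes. Lenells and Fokas \cite{LF}
cast the resulting constraints as a ``global relation''. For the sine-Gordon
equation on a semistrip, such a relation together with a smallness condition is
known to imply that the boundary values are attained \cite{FLP}. Closest to our
setting, Ansorg, Kleinw\"achter, Meinel and Neugebauer \cite{AKMN} integrated the
linear system along a curved analytic boundary, in order to represent weak fields
and approximate Dirichlet problems. We borrow the linear system, the integration
along the boundary and the factorization technique from these works.

The purpose of this letter is to settle the existence question for fields of
arbitrary strength, and to remove the parameters $a$ and $b$ and the condition on
the mass from the uniqueness theorem. We have not been able to compare our
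conditions term by term with those of \cite{Ma}, so we make no claim about the
conjecture in its original form. As in \cite{MS}, we consider a single body and
exclude ergoregions. Nothing is assumed about the matter.

Let the interior be smooth, with a regular axis, an axial Killing vector
$\partial_\Phi$ and a stationary one $\partial_T$ which is timelike on the
boundary $\Sigma$. We assume that $\Sigma$ satisfies the Israel conditions
$G_{\alpha\beta}n^\beta=0$, which any matching to vacuum requires. The exterior
is sought in the global Weyl form
\begin{equation}
ds^2=-f(dt+A\,d\phi)^2+f^{-1}\left[e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2\right],
\qquad f>0, \label{weyl}
\end{equation}
with $\partial_\phi=\partial_\Phi$ and
$\partial_t=a(\partial_T+b\,\partial_\Phi)$ on $\Sigma$, $a>0$. Put $*dz=d\rho$,
$*d\rho=-dz$, and define the twist potential by $dA=\rho f^{-2}*d\Omega$. The
Ernst equations become
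\begin{equation}
d(\rho*J)=0,\qquad J\equiv M^{-1}dM,\qquad
M\equiv\frac1f\begin{pmatrix}1&\Omega\\ \Omega&f^2+\Omega^2\end{pmatrix}.
\label{ernst}
\end{equation}
They say that $M$ is an axially symmetric harmonic map from Euclidean 3-space to
the hyperbolic plane of positive symmetric matrices of unit determinant.

Given $a$ and $b$, the junction conditions are equivalent to prescribing a curve
in the $(z,\rho)$ half-plane, the values and first derivatives of $f$ and $A$ on
it, and the value of $k$ at one of its points \cite{MS,V1}. This fixes $M$ and
$J$ on the curve up to an additive constant in $\Omega$. We assume, as those
references do, that the curve generates a smooth embedded sphere in Euclidean
space with the vacuum on its unbounded side.

By {\it boundary data} we mean such a sphere together with smooth, axially
symmetric values of $M$ and of its normal derivative. Data are given the
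$C^\infty$ topology, and are called {\it flat} if $M=I$ and $J=0$. An {\it
exterior} for the data is a solution of (\ref{ernst}) outside the sphere which is
smooth up to it, attains the data, and tends to $I$ at infinity.

Write $\zeta=z+i\rho$ and $r=|\zeta|$. The curve, which we call the {\it
meridian}, and its complex conjugate form a smooth Jordan curve $\Gamma$,
oriented counterclockwise. It meets the real axis at the poles $z_-<z_+$. Let $K$
be the closed region it bounds and $E=\mathbb{C}\setminus K$. For a complex
parameter $w$ consider the linear system
\begin{equation}
d\psi=-\Theta\psi,\qquad \Theta=\tfrac12(J-LJ),\qquad
L=\frac{(z-w)+\rho\,*}{R},\qquad R^2=(w-\zeta)(w-\bar\zeta). \label{lax}
\end{equation}
From $dJ=-J\wedge J$, $J\wedge *J=-*J\wedge J$, $*J\wedge *J=J\wedge J$ and
$d[(z-w)/R]=\rho*d(1/R)$ one gets
\[
d\Theta+\Theta\wedge\Theta=-\,d(\rho*J)/(2R),
\]
so $\Theta$ is flat exactly when (\ref{ernst}) holds. Also $\det\psi$ is
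constant. If $\psi$ and $\chi$ solve (\ref{lax}) with opposite signs of $R$, then
$\Theta(R)+\Theta(-R)=J$ and $\Theta^TM=M\Theta$ give
\begin{equation}
d(\chi^TM\psi)=0. \label{pair}
\end{equation}

Along the meridian, (\ref{lax}) is an ordinary differential equation which
involves only the data. We use two branches of the root. For
$\zeta\in\overline E$, the branch $R_K$ is holomorphic for $w$ inside $K$ and
positive for $w\in(z_-,z_+)$. For $\zeta\in\Gamma$, the branch $R_E$ is
holomorphic for $w\in E$ and behaves as $-w$ at infinity. Integrating along the
meridian, we define two holonomies:
\begin{equation}
\begin{array}{llll}
H(w)=M(z_-)\,\psi(z_-), & \mbox{where } \psi(z_+)=I, & R=R_K, & w\in K,\\[1mm]
N(w)=\psi(z_+), & \mbox{where } \psi(z_-)=I, & R=R_E, & w\in\overline E .
\end{array}\label{hol}
\end{equation}
We shall see that both extend continuously to $\Gamma$. From now on $R$ means
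$R_K$ unless stated otherwise. For $\zeta\in\overline E$ put
$\kappa_\pm(w)=R(w)\pm(z-w)$, and let $\K_\pm=\K_\pm(\zeta)$ act on continuous
$2\times2$ matrix functions on $\Gamma$ by
\begin{equation}
(\K_\pm u)(w)=\frac1{2\pi i}\oint_\Gamma u(w')\left[I-N(w')^{-1}N(w)\right]
\frac{\kappa_\pm(w')+\kappa_\mp(w)}{2R(w')}\,\frac{dw'}{w'-w}. \label{K}
\end{equation}
Our results are the following.

\step{1}{Existence and reconstruction.} For any boundary data the following
statements are equivalent.
\begin{itemize}
\item[(i)] There is an exterior.
\item[(ii)] $H\equiv I$, and for every $\zeta\in E$ with $\rho>0$ the equation
$u+\K_+u=0$ has only the zero solution.
\item[(iii)] The data can be joined to flat data by a continuous path of boundary
data, all of which satisfy $H\equiv I$.
\end{itemize}
In that case the exterior is unique and is given by
\begin{equation}
M(\zeta)^{-1}=I+\frac1{2\pi i}\oint_\Gamma\frac{u(w)\,dw}{R(w)},\qquad
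u+\K_+u=I . \label{rec}
\end{equation}
On the upper half-axis, $M(z)=N(z)^{-1}$. The data which have an exterior form an
open and closed subset of those with $H\equiv I$. For data coming from an
interior, $M$ completes to an asymptotically flat metric (\ref{weyl}) with regular
axis which satisfies all the junction conditions.

\step{2}{The matching parameters.} Let $H'$ be the holonomy computed with $a=1$,
$b=0$ and any constant in $\Omega$. If the interior can be matched to an exterior
with parameters $a$ and $b$, then
\begin{equation}
H'_{11}(w)=a^2,\qquad H'_{12}(w)=a^2\,(2b\,w+\mbox{const}). \label{ab}
\end{equation}
The constant in $\Omega$ is then fixed by $H_{12}=0$. Hence an interior has at
most one exterior, with no parameter held fixed and no condition on the mass.

\step{3}{The holonomy condition alone is not sufficient.} There are analytic data
on a spheroid which satisfy $H\equiv I$ and have no exterior.

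\medskip
Together, {\bf 1} and {\bf 2} give a test for any interior. One checks that the
first row of $H'$ has the form (\ref{ab}), reads off $a$ and $b$, checks that
$\partial_T+b\,\partial_\Phi$ is timelike on $\Sigma$, and applies (ii). Along a
continuous family which starts at a body with an exterior, for instance a star
being spun up from rest, the ordinary differential condition $H\equiv I$ is by
itself necessary and sufficient. For static data that condition is linear in
$\ln f$, so (iii) holds by scaling, and one recovers the sufficiency of linear
conditions known in that case.

We shall use these standard facts on harmonic maps from Euclidean domains to the
hyperbolic plane \cite{HM}. They are real analytic. The distance between two of
them is subharmonic, $|dM|^2$ is subharmonic, and
$\triangle\,{\rm dist}^2(M,I)\ge2|dM|^2$. On a bounded smooth domain, any smooth
Dirichlet data are attained by a harmonic map which is smooth up to the boundary.

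It follows from the maximum principle that an exterior is unique and that
${\rm dist}(M,I)=O(r^{-1})$. Integrating the inequality above against a cut-off
function, and using the mean value inequality for $|dM|^2$, gives $dM=O(r^{-2})$.

The proof of {\bf 1} takes six steps. The key one is (c), which shows that the
identity $H\equiv I$ solves a factorization problem at every point of the surface.

\step{(a)}{Estimates.} For $\zeta$ on the meridian and $w$ bounded, let
$p=\min(|w-\zeta|,|w-\bar\zeta|)$ and $q=\max(|w-\zeta|,|w-\bar\zeta|)$. Since
$|z-w|\le q$ and $\rho\le q$, we have $|\Theta|\le Cp^{-1/2}$. Thus $\Theta$ is
bounded in $L^{3/2}$ along the meridian, uniformly in $w$, and pointwise
convergence implies convergence in $L^1$. By Gronwall's inequality the solutions
of (\ref{lax}) have continuous limits as $w$ approaches $\Gamma$ from either side,
and they depend continuously on the data. In particular $H$ is holomorphic inside
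$K$, $N$ is holomorphic on $E\cup\{\infty\}$, and both are continuous up to
$\Gamma$. Moreover $N(\infty)=I$, $\det N=1$ and $N(\bar w)=\overline{N(w)}$.

The operator $L$ multiplies $d\bar\zeta$ and $d\zeta$ by $\lambda=(\zeta-w)/R$ and
$\lambda^{-1}$ respectively, and $|\partial_w\ln\lambda|\le1/p$. Hence
$|\partial_w\Theta|\le Cp^{-3/2}$. Take $w_1,w_2\in\Gamma$ at arc distance
$\delta$, and split the meridian according to whether $p>2\delta$ at $w_1$. Each
part contributes $O(\delta^{1/2})$ to the $L^1$ norm of
$\Theta(w_1)-\Theta(w_2)$. Therefore $N$ is H\"older continuous on $\Gamma$ with
exponent $1/2$.

Let $D_+$ be $\overline E\cap\{\rho\ge0\}$ with the lower half-axis and $z_-$
removed, and define $D_-$ by removing the upper half-axis and $z_+$ instead. We
claim that $\K_\pm$ {\it is compact and is continuous in norm, jointly in
$\zeta\in D_\pm\cup\{\infty\}$ and in the data}. We treat the upper sign. Let
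$d=|w-w'|$, and let $p$ and $q$ now refer to $w'$. For $\zeta$ in a compact subset
of $D_+$ we show that
\begin{equation}
|\kappa_+(w')+\kappa_-(w)|\le C\sqrt q\,(\sqrt p+\sqrt d\,). \label{num}
\end{equation}
The left side is at most $|R(w')|+|R(w)|+d\le\sqrt{pq}+\sqrt{(p+d)(q+d)}+d$. This
proves (\ref{num}) when $d\le Cq$, which is always the case if $\zeta$ stays away
from the poles.

Suppose then that $\zeta$ is near $z_+$ and $d\ge q$. If $\rho=0$ then
$\kappa_-=0$. If $\rho>0$, the equality $|\kappa_-(w)|=\rho$ can only hold on the
segment $[\bar\zeta,\zeta]$, and $|\kappa_-(z_-)|<\rho$. The part of $\Gamma$
outside the small disc $|w-z|\le\rho$ is connected, so $|\kappa_-|<\rho$ there.
Inside the disc $|\kappa_-|\le3\rho$. As $|\kappa_+(w')|\le2q$, the left side of
(\ref{num}) is at most $5q\le5\sqrt{qd}$, as required.

By (\ref{num}) and the H\"older estimate, the kernel in (\ref{K}) is bounded by
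$C(d^{-1/2}+p^{-1/2})$. It is therefore bounded in $L^{3/2}(dw')$, uniformly also
for convergent sequences of data, and so it is a continuous $L^1(dw')$-valued
function of $w$, $\zeta$ and the data. This gives compactness and norm continuity
at finite points.

For $\zeta\in E$ the factor $(\kappa_\pm(w')+\kappa_\mp(w))/2R(w')$ is analytic in
$(\rho^2,z)$. Near infinity it is a convergent series in $1/r$ with leading term
$1$ and coefficients polynomial in $z/r$. This completes the proof of the claim.
Note that this factor equals $1$ on the half-axis contained in $D_\pm$, so that
$\K_\pm$ is the same operator there as at infinity.

\step{(b)}{The factorization problem.} We have $\kappa_+\kappa_-=\rho^2$ and
$2(z-w)=\kappa_+-\kappa_-$. So for $\zeta\in D_\pm$ the function $\kappa=\kappa_\pm$
maps $K$ injectively onto a closed Jordan region. Its boundary is smooth, except
for two right angles when $\zeta\in\Gamma$ and $\rho>0$. It contains $\kappa=0$
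only when $\zeta$ is a pole.

Problem $P_\pm(\zeta)$ asks for a matrix $X(w)$ holomorphic inside $K$ and a matrix
$Y(\kappa)$ holomorphic outside $\kappa(K)$, both continuous up to the boundary,
such that
\begin{equation}
Y(\kappa(w))=X(w)N(w)\quad\mbox{on }\Gamma,\qquad Y(\infty)=I. \label{RH}
\end{equation}
By Liouville's theorem a solution has unit determinant and is unique. For $\rho>0$
the two problems are equivalent, through $X_-=Y_+(0)^{-1}X_+$ and
$Y_-(\kappa)=Y_+(0)^{-1}Y_+(\rho^2/\kappa)$. On the half-axis contained in $D_\pm$,
pole included, $\kappa=\pm2(z-w)$ and the solution is $X=I$, $Y=N(z\mp\kappa/2)$.

We now show that, {\it if $N$ is symmetric, solvability of $P_\pm(\zeta)$ implies
that $1+\K_\pm$ is invertible, and for $\zeta\in E$ the converse holds}. This is
the classical reduction to a Fredholm equation. We use the $L^2$ theory of Cauchy
integrals on piecewise smooth curves \cite{BK}.

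The last two factors in (\ref{K}) equal $d\kappa'/(\kappa'-\kappa)$, where
$\kappa'=\kappa(w')$. Given $u$, let $F_1$ be the Cauchy integral of $u$ inside
$\kappa(\Gamma)$, and $F_2$ the Cauchy integral of $uN^{-1}$ outside. The Plemelj
formulae give
\begin{equation}
u+\K u=F_1-F_2N\quad\mbox{on the contour}. \label{plem}
\end{equation}
The function $u$ is the boundary value of $Y$ for a solution of (\ref{RH}) exactly
when $F_1=I$ and $F_2=0$, and then $u+\K u=I$. Let $\epsilon$ be the antisymmetric
matrix with $\epsilon_{12}=1$. Symmetry and $\det N=1$ give
$N^{-1}\epsilon=\epsilon N$.

Suppose that (\ref{RH}) has a solution $(X,Y)$. Then the homogeneous problem
$Y_0=X_0N$, $Y_0(\infty)=0$, has only the zero solution, because $X_0X^{-1}$ and
$Y_0Y^{-1}$ join to an entire function which vanishes at infinity. If $u+\K u=0$,
then by (\ref{plem}) the pair $(F_1\epsilon,F_2\epsilon)$ solves the homogeneous
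problem, so $F_1=F_2=0$. This says that $(uN^{-1},u)$ also solves it, so $u=0$.
Since $\K$ is compact, $1+\K$ is invertible.

Conversely, let $\zeta\in E$, let $1+\K$ be invertible and let $u+\K u=I$. Then
$((F_1-I)\epsilon,F_2\epsilon)$ solves the homogeneous problem. By (\ref{plem}),
the boundary value of $F_2\epsilon$ is an $L^2$ solution of $u_0+\K u_0=0$. The
kernel is $O(d^{-1/2})$, so this solution is continuous and hence zero. Thus
$F_2=0$ and $F_1=I$, and (\ref{RH}) is solvable.

\step{(c)}{Factorization on the surface.} {\it If $H\equiv I$, then $N$ is
symmetric and $P_+(\zeta)$ is solvable at each point of the meridian with
$\rho>0$. Moreover $Y(0)=M(\zeta)^{-1}$, and $X(w)$ is the value at $\zeta$ of the
solution $\psi$ which defines $H$.}

Fix $\zeta$ and write $M=M(\zeta)$. The points $\zeta$ and $\bar\zeta$ divide
$\Gamma$ into an arc $\Gamma_+$ through $z_+$ and an arc $\Gamma_-$ through $z_-$.
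For $w\notin\Gamma_\pm$, integrate (\ref{lax}) from $z_\pm$ to $\zeta$ with initial
value $I$. Use the branch of the root which is holomorphic in $w$ off $\Gamma_\pm$
and behaves as $-w$ at infinity; it equals $R_E$ on $E$ and $\pm R_K$ inside $K$.
Call the result $\Psi_\pm(w)$.

The function $\Psi_\pm$ is holomorphic off $\Gamma_\pm$ and equals $I$ at infinity.
By (a) it has continuous boundary values on each side of $\Gamma_\pm$, and these
agree at the end points. From (\ref{pair}) and (\ref{hol}),
\begin{equation}
\Psi_-^TM\Psi_+=H=I\quad\mbox{in }K,\qquad \Psi_-=\Psi_+N\quad\mbox{in }E.
\label{two}
\end{equation}
Both relations hold at $w=\zeta$, so $N(\zeta)=\Psi_-^TM\Psi_-$ is symmetric. As
$\zeta$ is arbitrary and $N(\bar w)=\overline{N(w)}$, the matrix $N$ is symmetric on
$\Gamma$, and hence on $E$.

The variable $\kappa=R+z-w$ is a global coordinate on the two-sheeted sphere
$R^2=(w-\zeta)(w-\bar\zeta)$. The lift of $\Gamma$ divides this sphere into four
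regions: $K^\pm$, where $R=\pm R_K$, and $E^\pm$, where $R=\pm R_E$. Here
$K^+=\kappa_+(K)$, $\infty\in E^+$ and $0\in E^-$. Over $\Gamma_-$ the region $K^\pm$
borders on $E^\pm$, and over $\Gamma_+$ it borders on $E^\mp$. Define
\[
X=\Psi_+\ \mbox{ on }K^+,\qquad Y=\Psi_-\ \mbox{ on }E^+\cup K^-,\qquad
Y=M^{-1}(\Psi_+^T)^{-1}\ \mbox{ on }E^- .
\]
There are four arcs to check.
\begin{itemize}
\item Between $K^-$ and $E^+$, $Y$ is holomorphic because $\Psi_-$ is holomorphic
across $\Gamma_+$.
\item Between $K^-$ and $E^-$, $\Psi_+$ is continuous, and the first relation in
(\ref{two}) shows that $Y$ is continuous, hence holomorphic.
\item Between $K^+$ and $E^+$, $\Psi_+$ is continuous, and the second relation gives
$Y=XN$.
\item Between $K^+$ and $E^-$, $\Psi_-$ is continuous. The second relation gives
$Y=M^{-1}(\Psi_-^T)^{-1}N^T$, which equals $XN$ by the first and by symmetry.
\end{itemize}
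The definitions also agree at the two corners. Finally $Y(\infty)=I$ and
$Y(0)=M^{-1}$.

\step{(d)}{Necessity: {\rm (i)} implies {\rm (ii)}.} Let $M$ be an exterior and
$w\in(z_-,z_+)$. Then $\Theta$ is smooth and flat on the simply connected region
$\overline E\cap\{\rho\ge0\}$, so the solution with $\psi(z_+)=I$ extends to all of
it. On the upper half-axis $\Theta=0$, so $\psi=I$ there. On large semicircles
$\Theta=O(r^{-2})$, so $\psi\to I$ at infinity. On the lower half-axis $\Theta=J$,
so $M\psi$ is constant and equal to its limit $I$. Thus $H(w)=I$, and by
analyticity $H\equiv I$.

Let $g$ be the conformal map of $\{|s|>1\}$ onto $E$ with $g(s)\sim cs$ at
infinity, $c>0$. Given $\zeta\in E$ with $\rho>0$, let $\Gamma'=\partial K'$ be the
image of the circle $|s|=\mbox{const}$ which passes through $\zeta$. The data
induced by $M$ on $\Gamma'$ have an exterior, so their holonomy $H$ is trivial.

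Their holonomy $N$ is the same as for $\Gamma$. Indeed, for large $|w|$ and
$R\sim-w$, the form $\Theta$ is regular and flat between the two meridians and
vanishes on the axis. By (c) the problem for $\Gamma'$ has a solution $(X,Y)$ at
$\zeta$. Extending $Y$ as $XN$ over $\kappa(K'\setminus K)$ solves $P_+(\zeta)$ for
$\Gamma$. By (b), $1+\K_+$ is invertible.

\step{(e)}{Sufficiency: {\rm (ii)} implies {\rm (i)}.} By (ii), (b) and (c), the
problem $P_\pm$ is solvable on all of $D_\pm$, and $1+\K_\pm$ is invertible on
$D_\pm\cup\{\infty\}$. By (a), $u_\pm=(1+\K_\pm)^{-1}I$ is continuous there, and it is
analytic in $(\rho^2,z)$ at points of $E$. Away from the poles define
$\hat M=Y_+(0)^{-1}$ on $D_+$ and $\hat M=Y_-(0)$ on $D_-$. The two definitions
agree for $\rho>0$. Since $d\kappa_\pm/\kappa_\pm=\mp dw/R$, Cauchy's formula gives
\[
\hat M^{\mp1}=I\pm\frac1{2\pi i}\oint_\Gamma\frac{u_\pm\,dw}{R}.
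\]
So $\hat M$ is analytic outside the body, axis included. At infinity it has a
convergent expansion in powers of $1/r$ with leading term $I$. On the upper
half-axis $\hat M=N(z)^{-1}$.

We first show that $\hat M$ is a solution. Take $\zeta\in E$ with $\rho>0$, use
$P_+$, and put $\mu=\kappa/\rho$. We have $\det\hat M=1$, and $\hat M$ is real by
uniqueness and $N(\bar w)=\overline{N(w)}$. Consider
$Y(\mu)N(w)^{-1}Y(-1/\mu)^T$ on the part of the $\mu$-sphere lying over
$E\cup\{\infty\}$. On its two boundary curves it equals $X(w)Y(-1/\mu)^T$ and
$Y(\mu)X(w)^T$ respectively. It therefore extends holomorphically to the sphere and
is constant. Comparing $\mu=0$ with $\mu=\infty$ shows that $\hat M$ is symmetric.
It is positive by continuity from infinity.

Now differentiate with respect to $(z,\rho)$ at fixed $w$. This is allowed up to
$\Gamma$, by the analytic dependence of $u_+$ and the maximum principle in $w$. As
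$N$ does not depend on $\zeta$, the forms $-dY\,Y^{-1}$ and $-dX\,X^{-1}$ agree on the
contour and define a meromorphic function of $\mu$. At fixed $w$,
\[
d\mu=\frac{\mu\,[\,2\mu\,dz+(1-\mu^2)\,d\rho\,]}{\rho\,(1+\mu^2)} .
\]
Hence this function vanishes at $\mu=\infty$ and equals
$\hat J=\hat M^{-1}d\hat M$ at $\mu=0$. Its only singularities are simple poles at
$\mu=-i$ and $\mu=i$, with residues proportional to $d\zeta$ and $d\bar\zeta$
respectively. It must then be
\[
\frac{\hat J_\zeta\,d\zeta}{1-i\mu}+\frac{\hat J_{\bar\zeta}\,d\bar\zeta}{1+i\mu}
=\tfrac12(\hat J-L\hat J)\equiv\hat\Theta .
\]
Thus $dX=-\hat\Theta X$, the form $\hat\Theta$ is flat, and $\hat M$ solves
(\ref{ernst}).

Next we show that the data are attained. Let $\zeta$ tend to a point of the
meridian with $\rho>0$. Then $u_+$ converges uniformly and $1/R$ converges in
$L^1(\Gamma)$, so by (c) $\hat M$ tends to the prescribed value of $M$. Near the
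pole $z_\pm$ the maximum principle gives $|Y_\pm(0)|\le\max|u_\pm|$, so $\hat M$ and
its inverse are bounded there.

Let $\tilde M$ be the smooth harmonic map on the region between the body and a
large sphere, with boundary values $M$ and $\hat M$ respectively. The function
${\rm dist}(\hat M,\tilde M)$ is bounded and subharmonic, and it tends to zero at all
boundary points except possibly the poles. Subtracting arbitrarily small multiples
of the Coulomb potentials of the two poles shows that it vanishes. So $\hat M$ is
smooth up to the surface and has the right Dirichlet data.

For the Neumann data fix $w\in(z_-,z_+)$. The matrix $X(w)$ is the Cauchy integral
of $u_+N^{-1}$ over $\Gamma$, so it is continuous in $\zeta$ up to the meridian for
$\rho>0$. There it equals $\psi$, by (c). Since $dX=-\hat\Theta X$, it is $C^1$ up to
the meridian, and $\hat\Theta$ and $\Theta$ have the same tangential component. The
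same is already known for $\hat J$ and $J$. By (\ref{lax}) it follows for $*\hat J$
and $*J$, so the normal derivatives agree. Thus $\hat M$ is an exterior, and
(\ref{rec}) holds.

If the data come from an interior, it remains to complete the metric. The forms
$dA$ and $dk$ are closed by (\ref{ernst}) and vanish along the axis. Since
$dk=O(r^{-3})$, we can take $k=0$ on both half-axes. Along the meridian $dA$ is the
differential of the corresponding interior function, which vanishes at both poles.
So we can take $A=0$ on both half-axes, and $A$ has the prescribed values. The
junction condition on $k$ holds at a pole because the interior axis is regular.

The field equations force the coefficients of $1/r$ in $f$ and $\Omega$ to be
constants. The one in $\Omega$ is zero, as one sees by integrating $dA$ over a
large semicircle. The $r^{-2}$ term of $\Omega$ is then harmonic, hence a multiple
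of $z/r^3$. These are the asymptotic conditions of \cite{MS}.

\step{(f)}{Deformations.} Consider a sequence of data with $H\equiv I$ which
converges to data with $H\equiv I$.

Suppose that the limit has an exterior and the terms have none. By (ii) and (b)
there are points $\zeta_n$, with $\rho_n>0$, at which neither $1+\K_+$ nor $1+\K_-$
is invertible for the $n$-th data. A subsequence converges to a point of
$D_\pm\cup\{\infty\}$ for one of the two signs. The limiting operator is invertible
there, as noted in (e). This contradicts the norm continuity in (a), and proves
openness.

Suppose instead that the terms have exteriors $M_n$. The maximum principle gives
${\rm dist}(M_n,I)\le C/r$, with the origin chosen inside the bodies. It also bounds
$|dM_n|$ by its maximum on the surface, which is part of the data. So
$\triangle M_n=\sum_i\partial_iM_n\,M_n^{-1}\partial_iM_n$ is uniformly bounded. The
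$L^p$ estimates for the Dirichlet problem give uniform $C^{1,\alpha}$ bounds up to
the boundary. A subsequence converges to a solution which attains both limiting
data, tends to $I$, and is smooth by Schauder theory. This proves closedness. Flat
data have an exterior, so (iii) implies (i).

Finally, given an exterior $M$, take the data induced by $M(\zeta/\tau)$ on the
curve $\tau g(\{|s|=1/\tau\})$, for $0<\tau\le1$. They have exteriors, so they satisfy
$H\equiv I$. As $\tau\to0$ they converge smoothly to flat data on a round sphere.
Thus (i) implies (iii), and statement {\bf 1} is proven.

\medskip
We turn to statement {\bf 2}. Multiplying the stationary Killing vector by $a$
multiplies $\zeta$ and $w$ by $a$, and replaces $M$ by $e^TMe$ with
$e={\rm diag}(a^{-1},a)$. Adding a constant to $\Omega$ does the same to $M$ with $e$
upper triangular and unipotent. In both cases $H$ becomes $e^THe$. So the constant
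in $\Omega$ is fixed by $H_{12}=0$. Also, if an exterior exists for $(a,b)$, the
holonomy $H$ of the data for $(1,b)$ is constant, with $H_{11}=a^2$.

It remains to compare these data with those for $(1,0)$, which we mark with primes.
We use the Kramer--Neugebauer correspondence \cite{KN}. The resulting change of
gauge is the passage to a corotating frame used in \cite{NM}. Let $G$ be the matrix
of scalar products of the two Killing vectors. Then $\det G=-\rho^2$ and $G'=h^TGh$,
where $h=\left(\begin{smallmatrix}1&0\\-b&1\end{smallmatrix}\right)$. Put
$\hat f=\rho/f$ and
\[
V=f^{-1/2}\begin{pmatrix}1&\Omega\\0&f\end{pmatrix},\qquad
W=\hat f^{-1/2}\begin{pmatrix}1&A\\0&\hat f\end{pmatrix},
\]
so that $M=V^TV$ and $G/\rho=W^T{\rm diag}(-1,1)W$. Let $\psi_G$ solve (\ref{lax})
with $G/\rho$ in place of $M$. With $\omega=d\Omega/f$, the two systems read
\begin{align*}
d(V\psi)&=\frac12\begin{pmatrix}-L\,d\ln f&(L+1)\omega\\(L-1)\omega&L\,d\ln f
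\end{pmatrix}V\psi,\\
d(W\psi_G)&=\frac12\begin{pmatrix}-L\,d\ln\hat f&(1+L)*\omega\\
(1-L)*\omega&L\,d\ln\hat f\end{pmatrix}W\psi_G .
\end{align*}
For $\kappa=R+z-w$ and $\mu=\kappa/\rho$, with either sign of $R$, one has
\[
L\,d\ln\rho=-d\ln\mu,\qquad (1+L)*=\mu(L-1),\qquad (1-L)*=\mu^{-1}(L+1).
\]
Hence $W\psi_G=\left(\begin{smallmatrix}0&\mu^{1/2}\\ \mu^{-1/2}&0
\end{smallmatrix}\right)V\psi$ maps solutions to solutions. Explicitly,
\[
\psi_G=\kappa^{-1/2}S\psi,\qquad
S=\begin{pmatrix}-A&\kappa-A\Omega\\1&\Omega\end{pmatrix},\qquad
S(-R)^T\,G\,S(R)=\rho^2M ,
\]
where the last identity follows from $\kappa(R)\kappa(-R)=-\rho^2$. Since
$h^{-1}\psi_G$ solves the system for $G'/\rho$, the matrix $Z=S'^{-1}h^{-1}S$ maps
solutions for $M$ to solutions for $M'$, and $Z(-R)^TM'Z(R)=M$.

Take $w\in(z_-,z_+)$. At the pole $z_\pm$ and for the branch $\pm R_K$ we have
$A=A'=0$ and $\kappa=2(z_\pm-w)\ne0$. There $Z$ takes the value
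\[
Z_\pm=\begin{pmatrix}1&(\Omega-\Omega')(z_\pm)+2b(z_\pm-w)\\0&1\end{pmatrix}.
\]
Writing $H=\Psi_-^TM\Psi_+$ as in (\ref{two}), we obtain
$H'=(Z_-^T)^{-1}HZ_+^{-1}$. The first row of this equation is (\ref{ab}), and
statement {\bf 2} follows.

\medskip
For statement {\bf 3} we use the Kinnersley--Chitre solution \cite{KC}, with
parameters $p=q=1/\sqrt2$, $\alpha=0$, $\beta=-1/8$ and no Ehlers phase. In prolate
coordinates, $z=xy$ and $\rho^2=\xi\eta$ with $\xi=x^2-1$ and $\eta=1-y^2$, it is
$f+i\Omega=(\Lambda-\Pi)/(\Lambda+\Pi)$, where
\begin{align*}
\Lambda&=\tfrac12(x^4+y^4)-1-\tfrac1{64}(x^2-y^2)^2-\tfrac i4\,xy\,(3x^2-5y^2+2),\\
\Pi&=\sqrt2\left[x(x^2-1)+iy(y^2-1)-\tfrac18(x^2-y^2)(x+iy)\right].
\end{align*}
It tends to $1$ at infinity and has positive mass. Its real part is given by
\begin{equation}
f\,|\Lambda+\Pi|^2=|\Lambda|^2-|\Pi|^2=
\left[\tfrac{31}{64}(\xi-\eta)^2+\tfrac{15}{16}\,\xi\eta\right]^2
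-\tfrac1{16}\,\xi\eta\,(3\xi+5\eta-2)^2 . \label{f}
\end{equation}
On the spheroid $\xi=1/4$ the last term equals $\frac{25}{16}\xi\eta(\xi-\eta)^2$.
The square of the bracket is positive, and by the inequality of the means it is at
least $\frac{465}{256}\xi\eta(\xi-\eta)^2$. As $465>400$, the matrix $M$ is positive
and analytic near this spheroid, and it induces boundary data there.

These data have no exterior. By unique continuation \cite{Ar}, an exterior would
coincide with the solution above near the spheroid. By analyticity its function $f$
would then satisfy (\ref{f}) everywhere outside. But at $\xi=\eta=1$ the right side
is $(15/16)^2-(3/2)^2<0$.

Nevertheless $H\equiv I$. To see this, note that the solution is an exterior for the
data it induces on a large sphere, so that statement {\bf 1} applies to that sphere.
The corresponding $N(w)$ is the inverse of $M$ on the upper half-axis. By (\ref{f})
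it is rational, with poles only at $w=\pm1$, of order at most four.

The relation $Y=XN$ then continues $Y$ to a rational function of $\kappa$, with
$Y(\infty)=I$ and poles of order at most four at $\kappa(\pm1)$. Conversely, any such
function for which $YN^{-1}$ is regular at $w=\pm1$ solves $P_+$. So the coefficients
of $Y$ are the unique solution of a finite linear system, whose entries are rational
in $z$ and $R(\pm1)=x\mp y$.

Fix $w\in(-1,1)$. By Cramer's rule, $X(w)$ is a rational function of $x$, $y$ and
$R(w)$. It therefore continues to a single-valued quotient of analytic functions on
the $(z,\rho)$ plane minus the segment $[-1,1]$, and $dX=-\Theta X$ holds
identically. Far out, $X=I$ on the upper half-axis and $MX=I$ on the lower one. After
cancelling common powers of $\rho$ in the quotients, these identities persist along
the two half-axes wherever the denominators do not vanish.

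On a simply connected neighbourhood of the meridian of the spheroid, $\Theta$ is
analytic and flat, so it has an analytic fundamental solution $\psi$. The matrix
$\psi^{-1}X$ is constant on an open set, hence throughout the neighbourhood. Thus $X$
is itself a regular solution along the meridian, with $X=I$ at $z_+$ and $MX=I$ at
$z_-$. This gives $H(w)=I$ on $(-1,1)$, and so $H\equiv I$.

The second condition in (ii) is therefore needed for general boundary data. Whether
it can fail for data with $H\equiv I$ produced by matter obeying an energy condition
is not decided here.

\end{document}
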